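\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CW}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\od}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rankin--Selberg integrals of parahoric newforms}
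\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonarchimedean local field and let $r>n$. Given any two irreducible generic representations of $\GL_r(F)$ and $\GL_n(F)$ with pro-$p$ Iwahori fixed vectors, we build from their parahoric newforms an explicit test vector for the Rankin--Selberg $L$-factor. The construction extends to pairs in which only one member has such vectors. It contains the formula of Liu and Zhang for opposite newforms of conductor one, and we show that their formula fails in conductor two. We deduce the nonvanishing of local relative characters at vertex parahoric levels of every type.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a nonarchimedean local field, with valuation $v$, absolute value $\abs{\cdot}$, integers $\fo$, maximal ideal $\fp=\varpi\fo$ and residue field $\BF_q$. Put $G_r=\GL_r(F)$ and $K_r=\GL_r(\fo)$, and let $N_r$ be the group of upper triangular unipotent matrices. For $m\le r$ we view $G_m$ as the upper left corner of $G_r$. Measures are normalized so that $\fo$ and $N_r\bs N_rK_r$ have volume one. We fix a character $\psi$ of $F$ that is trivial on $\fp$ but not on $\fo$, and set $\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in N_r$.

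Let $\Pi$ and $\Pi'$ be irreducible generic representations of $G_r$ and $G_n$, with $r>n\ge1$. For $W\in\CW(\Pi,\psi)$ and $W'\in\CW(\Pi',\bar\psi)$ in their Whittaker models, put
\[
Z(s,W,W')=\int_{N_n\bs G_n}W(g)W'(g)\abs{\det g}^{s-\frac{r-n}{2}}\od g .
\]
The factor $L(s,\Pi\times\Pi')$ is a finite sum of such integrals \cite{JPSS}. The test vector problem asks for one explicit pair $(W,W')$ that gives it; see \cite{Jo} for its history.

If $\Pi'$ is unramified, the newforms are such a pair \cite{JPSS81,J,M}. In general, Booker, Krishnamurthy and Lee \cite{BKL} obtain from a unipotent average of the newform the $L$-factor of the unramified parts of $\Pi$ and $\Pi'$, which may have fewer poles than $L(s,\Pi\times\Pi')$. Liu and Zhang \cite[Theorem 1.1]{LZ} obtain the full factor from opposite newforms when $r=n+1$ and both representations are tempered of conductor one with trivial central character. Karameris \cite{K} obtains it for Iwahori-spherical pairs in which the parahoric level of $\Pi$ is that of $\Pi'$ with blocks of size one appended. For cuspidal pairs of equal rank, see \cite{KM,G}.

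We call an irreducible generic representation \emph{tame} if it has the form
\begin{equation}\label{tame}
\Pi=\St_{a_1}(\chi_1)\times\St_{a_2}(\chi_2)\times\cdots,
\end{equation}
where $\St_a(\chi)$ is the Steinberg representation of $G_a$ twisted by $\chi$, and each $\chi_i$ is trivial on $1+\fp$. These are the generic representations with pro-$p$ Iwahori fixed vectors. They include all the Iwahori-spherical ones and all those of conductor at most one.

Suppose that $\Pi$ and $\Pi'$ are tame, and denote the data of $\Pi'$ by $a'_j,\chi'_j$. For a character $\theta$ of $\fo^\times$ and $k\ge1$, put
\[
\lambda(\theta,k)=\#\{i:\chi_i|_{\fo^\times}=\theta,\ a_i\ge k\},\qquad
\mu(\theta,k)=\#\{j:\chi'_j|_{\fo^\times}=\theta^{-1},\ a'_j\ge k\}.
\]
Label by $c=0,\dots,\ell-1$ the pairs $(\theta,k)$ for which these numbers are not both zero, and write $\vartheta_c,\lambda_c,\mu_c$ for $\theta,\lambda(\theta,k),\mu(\theta,k)$. Any labeling with $\lambda_{\ell-1}>\mu_{\ell-1}$ will do, and one exists because $r>n$. Put $\kappa_c=\min(\lambda_c,\mu_c)$ and $m=\sum_c\kappa_c$. Let $x\in\BZ^r$ and $y\in\BZ^n$ list, in decreasing order, the sets
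\begin{equation}\label{xy}
\{c+\ell(\kappa_c-j):1\le j\le\lambda_c\}\quad\text{and}\quad\{c+\ell(\kappa_c-j):1\le j\le\mu_c\},
\end{equation}
where $c$ runs over all labels.

The unit group $J_x$ of the order $\{g:\ell\,v(g_{ij})\ge x_i-x_j\}$ is a parahoric subgroup of $G_r$. It carries the character $\vartheta_x(g)=\prod_c\vartheta_c(\det g^{(c)})$, where $g^{(c)}$ is the submatrix on the indices $i$ with $x_i\equiv c\pmod\ell$. The $(J_x,\vartheta_x)$-eigenspace of $\CW(\Pi,\psi)$ is a line (Lemma \ref{eigen}), and we call a generator $W_x$ a \emph{parahoric newform}. Likewise $W'_y$ generates the $(J_y,\vartheta_y^{-1})$-eigenspace of $\CW(\Pi',\bar\psi)$. Finally, for $k<r$ and $M\ge1$ define the unipotent average
\[
A_kW=(q^k-1)\int_{(\fp^{-3^kM})^k}\psi(-b_k)\begin{pmatrix}1_k&b\\&1\end{pmatrix}.W\od b .
\]

\begin{theorem}\label{main}
Let $\Pi$ and $\Pi'$ be tame. Then $W_x$ and $W'_y$ do not vanish at $1$. Normalize them by $W_x(1)=W'_y(1)=1$, and take $M=r$. Then
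\[
Z(s,A_n\cdots A_{m+1}W_x,\,W'_y)=\frac{q^{\sum_{i<j\le m}\lceil (x_i-x_j)/\ell\rceil}}{\#\mathrm{Fl}_\kappa(\BF_q)}\,L(s,\Pi\times\Pi'),
\]
where $\mathrm{Fl}_\kappa$ is the variety of flags in $m$-space with successive quotients of dimensions $\kappa_c$. If $\mu_c\le\lambda_c$ for all $c$, then $m=n$ and no average is taken.
\end{theorem}

No relation between the two representations is assumed, and neither is temperedness or any condition on central characters. Up to the order of the labels, \cite{LZ} is the case $\lambda=(n,1)$, $\mu=(n-1,1)$, and \cite{K} is the case $\lambda=(\mu,1,\dots,1)$, both with trivial $\vartheta_c$.

To compare with \cite{LZ}, use the character $\psi_0(a)=\psi(\varpi a)$ of conductor $\fo$. Let $W^\circ$ be the classical newform with $W^\circ(1)=1$, and let $W^-=w_r.W^\circ$ be the opposite newform, $w_r$ being the antidiagonal permutation matrix. A generic representation of conductor one is a product of unramified characters and one more factor. That factor is either $\St_2(\chi)$ with $\chi$ unramified, or a character $\chi$ of conductor one. Put $\alpha=q^{-1/2}\chi(\varpi)$ in the first case and $\alpha=\chi(\varpi)$ in the second.

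\begin{corollary}\label{one}
Let $r=n+1$, and let $\Pi,\Pi'$ be any irreducible generic representations of conductor one, with central characters $\omega,\omega'$. If $\omega\omega'$ is ramified, then $Z(s,W^-,W'^-)=0$. Otherwise
\[
Z(s,W^-,W'^-)=\frac{\alpha\,q^{ns}}{\mathfrak g\cdot\omega\omega'(\varpi)\cdot\#\mathbb P^{n-1}(\BF_q)}\,L(s,\Pi\times\Pi'),\qquad
\mathfrak g=\sum_{a\in\BF_q^\times}\omega(a)\psi_0(-a/\varpi),
\]
where $\alpha$ is attached to $\Pi$.
\end{corollary}

For trivial central characters $\mathfrak g=-1$, and this is \cite[Theorem 1.1]{LZ}. Classical newforms do not give such a result in higher conductor.

\begin{proposition}\label{two}
For every $n\ge3$ there are tempered Iwahori-spherical representations of $G_{n+1}$ and $G_n$, both of conductor two and with trivial central character, for which $Z(\frac12,W^-,W'^-)=0$.
\end{proposition}

Beyond tame pairs we prove the following.

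\begin{theorem}\label{general}
Let $\Pi$ and $\Pi'$ be arbitrary irreducible generic representations.
\begin{enumerate}
\item If one of them is tame, the formula of Theorem \ref{main} holds for the extended parahoric newforms of \S\ref{ext} and all large $M$.
\item If $W'(g)\ne0$ for some $g$ with $\abs{\det g}=1$, then there is a $W$ with $Z(s,W,W')=L(s,\Pi\times\Pi')$.
\end{enumerate}
\end{theorem}

Part (2) has a short proof and may be known to experts. It gives no formula for $W$, and we do not have an explicit test vector for all pairs.

Theorem \ref{main} also applies to the relative characters of Disegni and Zhang \cite{DZ}. The precise statement is Theorem \ref{rel}.

\begin{corollary}\label{cor}
The nonvanishing $I_\Pi(e_{K'})\ne0$ of \cite[Theorem 5.1]{LZ} holds for vertex parahoric levels $K'$ of every type and all tempered hermitian $\Pi$ that are new of level $K'$.
\end{corollary}

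As in \cite{LZ}, we move Hecke operators across the integral. The new ingredient is a branching rule: a suitable polynomial in Hecke operators turns the parahoric newform of $\Pi$ into that of a representation with one Steinberg factor shortened. Section \ref{prelim} sets up the operators, \S\ref{branch} proves the rule, and \S\ref{integrals} proves Theorems \ref{main} and \ref{general}. Opposite newforms are treated in \S\ref{opposite} and relative characters in \S\ref{characters}.

\section{Preliminaries}\label{prelim}

In \S\S\ref{prelim}--\ref{integrals} we fix $\ell\ge1$ and arbitrary characters $\vartheta_c$ of $\BF_q^\times$, for $c\in\BZ/\ell$. We define $J_x$ and $\vartheta_x$ as above for every $x\in\BZ^r$. Borrowing a word from \cite{BBBG}, the \emph{color} of an integer is its class modulo $\ell$, and the color of an index $i$ is that of $x_i$. The \emph{weight} of $x$ is $\lambda=(\lambda_c)$, where $\lambda_c$ is the number of entries of color $c$. We write $e_i$ for the standard row vectors. The group $G_0$ is trivial.

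\subsection{Cells}
The group $J_x$ consists of the matrices that preserve the function
\[
\nu_x(\xi)=\min_j\,(\ell\,v(\xi_j)+x_j)
\]
on row vectors. For $g\in G_r$, let $t_i(g)$ be the largest value of $\nu_x$ on $e_ig+\sum_{j>i}Fe_jg$. The tuple $t(g)$ depends only on the cell $N_rgJ_x$, and $t_r(g)=\nu_x(e_rg)$.

Every cell contains a monomial matrix $g$, by the Iwasawa decomposition. For such $g$ we have $gJ_xg^{-1}=J_{t(g)}$, and $t(g)$ arises from $x$ by permuting the entries and adding multiples of $\ell$. So $t$ identifies the set of cells with the set of tuples of the same weight as $x$, and
\begin{equation}\label{det}
\textstyle\sum_it_i(g)=\ell\,v(\det g)+\sum_ix_i .
\end{equation}

Let $\CC_x$ be the space of functions with $\phi(ugj)=\psi(u)\vartheta_x(j)\phi(g)$ for $u\in N_r$ and $j\in J_x$. Define $\CC'_x$ with the inverse characters. Everything below applies to both spaces.

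\begin{lemma}\label{support}
Every $\phi\in\CC_x$ vanishes at $g$ unless $t_1(g)>\dots>t_r(g)$.
\end{lemma}

\begin{proof}
Take $g$ monomial. If $t_i\le t_{i+1}$, then $gJ_xg^{-1}$ contains the $\fo$-points of the root group at $(i,i+1)$. On them $\psi$ is nontrivial and $\vartheta_{t(g)}$ is trivial.
\end{proof}

Write $\phi^{\ge h}$ for the product of $\phi$ with the indicator function of $t_r\ge h$ (for $r=0$, put $\phi^{\ge h}=\phi$). By Lemma \ref{support} and \eqref{det}, its support has only finitely many cells on which $v(\det)$ is below a given bound. For $m\le r$, put
\[
\res_m\phi(g)=\abs{\det g}^{-\frac{r-m}2}\phi(g),\qquad g\in G_m .
\]
This function lies in $\CC_{(x_1,\dots,x_m)}$. As an element of $G_r$, such a $g$ has coordinates $(t(g),x_{m+1},\dots,x_r)$. Hence $\res_m\phi$ is supported on $t_m>x_{m+1}$ when $0<m<r$.

We will also use a standard integration formula. Let $C\subset G_r$ be a compact open subgroup. There is a constant $\gamma_C$ such that, for functions $H$ on $N_r\bs G_r/C$ supported on $N_rG_{r-1}C$,
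\begin{equation}\label{descent}
\int_{N_r\bs G_r}H(g)\od g=\gamma_C\int_{N_{r-1}\bs G_{r-1}}H(g)\abs{\det g}^{-1}\od g .
\end{equation}

\subsection{Hecke operators}
Fix a color $c$. For a set $S$ of $k$ indices of color $c$, let $a_S$ be the diagonal matrix with $\varpi$ at $S$ and $1$ elsewhere. On $(J_x,\vartheta_x)$-eigenvectors define
\[
T_k^\pm=q^{-\frac{k(r-k)}2}\,[J_x:J_x\cap a_SJ_xa_S^{-1}]\cdot\mathrm{pr}\circ a_S^{\pm1},
\]
where $\mathrm{pr}$ is the projector onto the eigenspace. This does not depend on $S$. Put $T_k^\pm=0$ for $k>\lambda_c$. If $\phi\in\CC_x$ has compact support modulo $N_r$ and $\phi'\in\CC'_x$, then
\begin{equation}\label{adj}
\int_{N_r\bs G_r}(T_k^-\phi)\,\phi'=\int_{N_r\bs G_r}\phi\,(T_k^+\phi').
\end{equation}

Choose representatives of $\BF_q$ in $\fo$, including $0$. Let $U_S^\pm$ be the set of matrices with diagonal entries $1$ and
\[
u_{ij}\in\varpi^{\lceil(x_i-x_j)/\ell\rceil}\BF_q\quad\text{for}\quad
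\begin{cases}i\in S,\ j\notin S&\text{(sign $+$)},\\ i\notin S,\ j\in S&\text{(sign $-$)}.\end{cases}
\]
All other entries are zero, and we also require $u_{ij}=0$ when $i>j$ both have color $c$. Then
\begin{equation}\label{cosets}
T_k^\pm=q^{-\frac{k(r-k)}2}\sum_{\#S=k}\ \sum_{u\in U_S^\pm}u\,a_S^{\pm1}.
\end{equation}
To see this, conjugate by a monomial matrix that preserves the order of the indices of color $c$. We may then assume that $J_x\subset K_r$ is a standard parahoric subgroup whose first block (sign $+$) or last block (sign $-$) has color $c$. There \eqref{cosets} is the usual list of cosets in echelon form.

\begin{lemma}\label{last}
For $u\in U_S^-$, the number $t_r(gua_S^{-1})$ is either $t_r(g)$ or the largest integer of color $c$ below $t_r(g)$.
\end{lemma}

\begin{proof}
Let $p$ and $p'$ be the values of $\nu_x$ on the parts of $e_rgu$ inside and outside $S$. Then $t_r(g)=\min(p,p')$ and $t_r(gua_S^{-1})=\min(p-\ell,p')$. The claim follows since $p$ is infinite or has color $c$.
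\end{proof}

\subsection{Parahoric newforms}
Consider an induced representation \eqref{tame}, possibly reducible. We say that it has \emph{weight} $\lambda$ if, for every $\theta$, the partitions $\{a_i:\chi_i|_{\fo^\times}=\theta\}$ and $\{\lambda_c:\vartheta_c=\theta\}$ are conjugate. In that case let $R_c$ index the $\lambda_c$ longest factors with $\chi_i|_{\fo^\times}=\vartheta_c$. There is no tie to break, because the partitions are conjugate. Put
\[
\alpha_i=\chi_i(\varpi)q^{-\frac{a_i-1}2},\qquad\alpha_i^*=\chi_i(\varpi)q^{\frac{a_i-1}2},
\]
and write $\sigma_k$ for the $k$-th elementary symmetric polynomial. For unramified $\chi_i$, the first assertion of the next lemma is also proved in \cite{K}.

\begin{lemma}\label{eigen}
If $\Pi$ and $x$ have weight $\lambda$, the $(J_x,\vartheta_x)$-eigenspace of $\Pi$ is a line. On it, $T_k^+$ acts by $\sigma_k(\alpha_i:i\in R_c)$ and $T_k^-$ acts by $\sigma_k(1/\alpha_i^*:i\in R_c)$.
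\end{lemma}

\begin{proof}
We may take $J_x$ standard. The vectors of $\Pi$ fixed by $\ker(K_r\to\GL_r(\BF_q))$ form the parabolic induction of twisted Steinberg representations of finite groups. By Mackey's formula, the dimension of the eigenspace is the number of $0$--$1$ matrices $(n_{ic})$ with row sums $a_i$ and column sums $\lambda_c$, such that $n_{ic}=0$ unless $\chi_i|_{\fo^\times}=\vartheta_c$. For conjugate partitions there is exactly one.

For $T_k^+$, let color $c$ be the first block, and put $l=\lambda_c$. By Jacquet's lemma, our line maps onto the corresponding eigenspace of the Jacquet module for $G_l\times G_{r-l}$. By the geometric lemma \cite{BZ}, the normalized Jacquet module has the subquotient
\[
\Big(\mathop{\times}_{i\in R_c}\chi_i\abs{\cdot}^{\frac{a_i-1}2}\Big)\otimes
\Big(\mathop{\times}_{i\in R_c}\St_{a_i-1}(\chi_i\abs{\cdot}^{-\frac12})\times\mathop{\times}_{i\notin R_c}\St_{a_i}(\chi_i)\Big).
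\]
It contains a nonzero eigenvector by the first assertion, so the eigenvalue can be read off there. All matrices in \eqref{cosets} are upper triangular. Hence $T_k^+$ acts as the normalized $k$-th spherical Hecke operator of $G_l$, twisted by $\vartheta_c$, which gives the stated value. For $T_k^-$, let color $c$ be the last block. The characters split off are then $\chi_i\abs{\cdot}^{-(a_i-1)/2}$.
\end{proof}

For tame $\Pi$ and $\Pi'$, we have by \cite[\S\S8--9]{JPSS}
\begin{equation}\label{L}
L(s,\Pi\times\Pi')=\prod_{\chi_i\chi'_j\text{ unramified}}\ \prod_{k=0}^{\min(a_i,a'_j)-1}(1-\alpha_i\alpha'_jq^{k-s})^{-1}.
\end{equation}

\section{Restrictions of parahoric newforms}\label{branch}

\subsection{Restriction of Hecke operators}

\begin{lemma}\label{raise}
Let $\phi\in\CC_x$ and $m<r$, and suppose that none of $x_{m+1},\dots,x_r$ has color $c$. Then $\res_m(T_k^+\phi)=T_k^+(\res_m\phi)$ on the set $t_m>x_{m+1}$.
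\end{lemma}

\begin{proof}
Here $S\subset\{1,\dots,m\}$. Each $u\in U_S^+$ is $\left(\begin{smallmatrix}1_m&b\\&1\end{smallmatrix}\right)u'$, where $u'$ lies in the analogous set for $G_m$ and $b$ takes $q^{k(r-m)}$ values. For $g\in G_m$,
\[
\textstyle\phi(gua_S)=\psi\big(\sum_ig_{mi}u_{i,m+1}\big)\phi(gu'a_S).
\]
We have $\ell\,v(g_{mi})\ge t_m(g)-x_i$ and $\ell\,v(u_{i,m+1})\ge x_i-x_{m+1}$. So the argument of $\psi$ lies in $\fp$ if $t_m(g)>x_{m+1}$. The normalizations agree, since
\[
q^{-k(r-k)/2+k(r-m)}=q^{-k(m-k)/2}\abs{\det a_S}^{-(r-m)/2}.\qedhere
\]
\end{proof}

Call $x$ \emph{unbroken} if it is strictly decreasing and its entries of each color form an arithmetic progression of difference $\ell$. The tuples \eqref{xy} are unbroken.

\begin{lemma}\label{lower}
Let $x$ be unbroken, let $c$ be the color of $x_r$, and let $\phi\in\CC_x$ be supported on $t_r\ge x_r$. Then $\res_m(T_k^-\phi)=T_k^-(\res_m\phi)$ for $0\le m<r$.
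\end{lemma}

\begin{proof}
The terms of \eqref{cosets} with $ua_S^{-1}\in G_m$ give the right side. Consider another term. Let $i$ be the largest index such that the $i$-th row of $ua_S^{-1}$ is not $e_i$. Then $i>m$ and $S\subset\{1,\dots,i\}$. That row is $\varpi^{-1}e_i$ or $e_i+\varpi^{-1}\sum_{j\in S}u_{ij}e_j$. In both cases $\nu_x$ takes on it the value $p$, the largest integer of color $c$ below $x_i$. So for $g\in G_m$, the coordinates of $gua_S^{-1}$ end with $(p,x_{i+1},\dots,x_r)$.

If $i=r$, then $p<x_r$ and the term vanishes by hypothesis. If $i<r$, then $x_r\le p<x_i\le x_j$ for $j\in S$. As $x$ is unbroken, $p$ is an entry of $x$. Thus $p\le x_{i+1}$, and the term vanishes by Lemma \ref{support}.
\end{proof}

\subsection{The branching rule}
Call \eqref{tame} \emph{regular} if $\alpha_i/\alpha_j\notin q^{\BZ}$ for $i\ne j$. It is then irreducible \cite{Ze}. Let $\Pi_i$ be obtained by replacing $\St_{a_i}(\chi_i)$ with $\St_{a_i-1}(\chi_i\abs{\cdot}^{1/2})$. This leaves $\alpha_i$ unchanged, so $\Pi_i$ is regular if $\Pi$ is.

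Let $\Pi$ be regular and let $x$ be unbroken, both of weight $\lambda$. Let $c$ be the color of $x_r$, and choose $i_0\in R_c$ with $a_{i_0}$ minimal. Put
\begin{equation}\label{Q}
\Pi^\flat=\Pi_{i_0},\qquad x^\flat=(x_1,\dots,x_{r-1}),\qquad\alpha^*=\alpha^*_{i_0},\qquad Q=\sum_{k\ge0}(-\alpha^*)^kT_k^- .
\end{equation}
Both $\Pi^\flat$ and $x^\flat$ have weight $\lambda^\flat$, obtained from $\lambda$ by lowering $\lambda_c$ by one.

\begin{proposition}\label{rule}
Let $W\in\CW(\Pi,\psi)\cap\CC_x$. Then $Q(W^{\ge x_r})$ is supported on the set $\{t_r=x_r\}=N_rG_{r-1}J_x$, and
\[
\res_{r-1}Q(W^{\ge x_r})=(W^\flat)^{\ge x_r+1}
\]
for some $W^\flat\in\CW(\Pi^\flat,\psi)\cap\CC_{x^\flat}$ with $W^\flat(1)=W(1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{eigen}, $QW=\prod_{i\in R_c}(1-\alpha^*/\alpha_i^*)\,W=0$. By Lemma \ref{last}, $Q(W^{\ge x_r})$ equals $QW$ on $t_r>x_r$ and vanishes on $t_r<x_r$. This proves the first assertion. Lemma \ref{lower} with $m=0$ shows that $Q(W^{\ge x_r})(1)=W(1)$. This settles $r=1$, so let $r\ge2$.

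Put $\phi=\res_{r-1}W$. By Lemma \ref{lower}, the function to be identified is $\varphi=Q\phi$. It is supported on $t_{r-1}>x_r$, by Lemma \ref{last}. Let $g\in G_{r-1}$ lie in this set, and evaluate $T_k^-W$ at $g$ by \eqref{cosets}. The terms with $r\notin S$ lie in $G_{r-1}$. In the terms with $r\in S$, the last column of $u$ takes $q^{r-k}$ values, and it contributes trivially as in Lemma \ref{raise}. With $\omega$ the central character of $\Pi$, we find
\[
\res_{r-1}(T_k^-W)(g)=T_k^-\phi(g)+\omega(\varpi)^{-1}\,T_{k-1}^-\phi(\varpi g).
\]
Multiply by $(-\alpha^*)^k$ and sum. Since $QW=0$, we get
\begin{equation}\label{central}
\varphi(\varpi g)=\frac{\omega(\varpi)}{\alpha^*}\,\varphi(g)\qquad\text{whenever }t_{r-1}(g)>x_r .
\end{equation}

We now use derivatives as in \cite{CPS}. By \cite{BZ,Ze}, the first derivative $\Pi^{(1)}$ has composition factors $\Pi_i$. The central element $\varpi$ acts on $\Pi_i$ by $\omega_i=\omega(\varpi)/\alpha_i^*$. These numbers are distinct, so $\Pi^{(1)}=\bigoplus_i\Pi_i$. If $W_1$ lies in the kernel of $\Pi\to\Pi^{(1)}$, then $\res_{r-1}W_1(\varpi^jg)=0$ for large $j$. Therefore, if $W_1$ maps into $\Pi_i$, the sequence $\omega_i^{-j}\res_{r-1}W_1(\varpi^j)$ is eventually constant, and its limit defines a Whittaker functional on $\Pi_i$.

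The function $\varphi$ is a finite combination of translates of $\phi$, so it has the form $\res_{r-1}W_1$. It follows that there are $V_i\in\CW(\Pi_i,\psi)$ such that, for each $g$,
\[
\textstyle\varphi(\varpi^jg)=\sum_i\omega_i^j\,V_i(g)\qquad\text{for large }j.
\]
Comparing with \eqref{central} gives $\varphi=V_{i_0}$ on $t_{r-1}>x_r$. The central translates of this set cover $G_{r-1}$, so $V_{i_0}\in\CC_{x^\flat}$. Take $W^\flat=V_{i_0}$.
\end{proof}

\begin{corollary}\label{nonzero}
Let $\Pi$ be tame and $x$ unbroken, of the same weight. Then $W_x(1)\ne0$. If the $a_i$ and $\chi_i|_{\fo^\times}$ are fixed, then for each $g$ the ratio $W_x(g)/W_x(1)$ is a Laurent polynomial in the $\alpha_i$.
\end{corollary}

\begin{proof}
First let $\Pi$ be regular. The operator $Q-1$ involves only values at points with smaller $v(\det)$. So Proposition \ref{rule} determines $W^{\ge x_r}$ from $W^\flat$, by a finite recursion with coefficients polynomial in $\alpha^*$. The central character then determines $W$. By induction on $r$, there are Laurent polynomials $P_g$ with
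\begin{equation}\label{poly}
W(g)=W(1)P_g(\alpha).
\end{equation}

Now let the $\alpha_i$ vary freely. For a standard parahoric subgroup, the eigenline in the compact picture of \eqref{tame} does not depend on them, and $J_x$ is conjugate to such a subgroup. The Jacquet integral is a holomorphic family of nonzero Whittaker functionals \cite{CS,S}. We thus obtain a holomorphic family $W_\alpha\in\CC_x$, with $W_\alpha\ne0$ whenever \eqref{tame} is irreducible. Identity \eqref{poly} holds for it by continuity, so $W_\alpha(1)\ne0$ at these points.
\end{proof}

From now on $W_x(1)=1$ for unbroken $x$.

\section{Integrals of parahoric newforms}\label{integrals}

\subsection{A Cauchy identity}
In this subsection the ranks $r,n\ge0$ are arbitrary. Call two weights $\lambda,\mu$ \emph{concordant} if $(\lambda_c-\lambda_{c'})(\mu_c-\mu_{c'})\ge0$ whenever $\vartheta_c=\vartheta_{c'}$. Put $\kappa_c=\min(\lambda_c,\mu_c)$ and $m=\sum_c\kappa_c$.

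For $h\in\BZ$, let $h_c$ be the least integer $\ge h$ of color $c$. Define $x$ and $y$ by \eqref{xy}, with $h_c+\ell(\kappa_c-j)$ in place of $c+\ell(\kappa_c-j)$. Their entries $\ge h$ form the same tuple $z\in\BZ^m$.

\begin{theorem}\label{cauchy}
Let $\lambda,\mu$ be concordant. Let $\Pi$ be tame of weight $\lambda$ for the characters $\vartheta_c$, and let $\Pi'$ be tame of weight $\mu$ for the characters $\vartheta_c^{-1}$. Then, as power series in $q^{-s}$,
\[
\frac1{\vol(N_m\bs N_mJ_z)}\int_{N_m\bs G_m}(\res_mW_x)^{\ge h}\cdot\res_mW'_y\cdot\abs{\det}^s=L(s,\Pi\times\Pi').
\]
\end{theorem}

\begin{proof}
Call the left side $I(\Pi,\Pi',h)$. Each of its coefficients is a finite sum. By Corollary \ref{nonzero} and \eqref{L}, we may assume that $\Pi$ and $\Pi'$ are regular. We use induction on $r+n$, the case $r=n=0$ being trivial. The statement is symmetric in $\Pi$ and $\Pi'$, so we may assume that $m<r$ or that $\lambda=\mu\ne0$.

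Let $c$ be the color of $x_r$, and use the notation \eqref{Q}. In both cases $c$ maximizes $\lambda_c-\mu_c$. So for $c'$ with $\vartheta_{c'}=\vartheta_c$ we have
\[
\lambda_{c'}\ge\lambda_c\ \Rightarrow\ \mu_{c'}\ge\mu_c,\qquad\lambda_{c'}<\lambda_c\ \Rightarrow\ \mu_{c'}\le\mu_c .
\]
This has two consequences. First, $\lambda^\flat$ and $\mu$ are concordant. Second, $a_{i_0}$ is the number of such $c'$ with $\lambda_{c'}\ge\lambda_c$, so $\mu_c$ is the $a_{i_0}$-th largest of the $\mu_{c'}$. Hence the set $R'_c$ attached to $\Pi'$ consists of the $j$ with $\chi_{i_0}\chi'_j$ unramified and $a'_j\ge a_{i_0}$. By \eqref{L},
\[
L(s,\Pi^\flat\times\Pi')=D(s)\,L(s,\Pi\times\Pi'),\qquad D(s)=\prod_{j\in R'_c}(1-\alpha^*\alpha'_jq^{-s}).
\]

Put $\phi=\res_mW_x$ and $\phi'=\res_mW'_y$. Since $\mu_c=\kappa_c$, no entry of $y$ below $h$ has color $c$. By Lemmas \ref{eigen} and \ref{raise}, $T_k^+\phi'=\sigma_k(\alpha'_j:j\in R'_c)\,\phi'$ on $t_m\ge h$. Applying \eqref{adj} to each power of $q^{-s}$ gives
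\begin{equation}\label{move}
D(s)\,I(\Pi,\Pi',h)=\frac1{\vol(N_m\bs N_mJ_z)}\int_{N_m\bs G_m}Q(\phi^{\ge h})\,\phi'\,\abs{\det}^s .
\end{equation}
It remains to identify the right side with an integral $I(\Pi^\flat,\Pi',h')$.

\emph{The case $m<r$.} Here $\lambda_c>\kappa_c$, so $h_c-\ell$ is one of $x_{m+1},\dots,x_r$. Therefore $\phi$ vanishes where $t_m=h_c-\ell$. By Lemma \ref{last}, a term of $Q$ can carry a point with $t_m\ge h$ to one with $t_m<h$ only by reaching this value, and it never increases $t_m$. Thus $Q(\phi^{\ge h})=(Q\phi)^{\ge h}$. By Lemma \ref{lower} and Proposition \ref{rule}, this equals $(\res_mW^\flat)^{\ge h}$. The tuples attached to $(\lambda^\flat,\mu,h)$ are $x^\flat$ and $y$. So \eqref{move} equals $I(\Pi^\flat,\Pi',h)$.

\emph{The case $\lambda=\mu$.} Here $x=y=z$ and $\phi^{\ge h}=W_x^{\ge x_r}$. By Proposition \ref{rule}, the integrand of \eqref{move} is supported on $N_rG_{r-1}J_x$. Apply \eqref{descent} with $C=J_x$. Testing that formula on the cell $N_rJ_x$ shows that
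\[
\gamma_C=\vol(N_r\bs N_rJ_x)/\vol(N_{r-1}\bs N_{r-1}J_{x^\flat}).
\]
The factor $\abs{\det}^{-1}$ is absorbed by the two maps $\res_{r-1}$. The tuples attached to $(\lambda^\flat,\mu,x_r+1)$ are $x^\flat$ and $y$. So \eqref{move} equals $I(\Pi^\flat,\Pi',x_r+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For $k\le n$, put
\[
Z_k(W,W')=\int_{N_k\bs G_k}\res_kW\cdot\res_kW'\cdot\abs{\det}^s,
\]
so that $Z_n=Z$. The following device goes back to \cite{JPSS}; compare \cite{BKL}.

\begin{lemma}\label{average}
If $W$ and $W'$ are fixed by the principal congruence subgroups of level $\fp^M$, then $Z(s,A_n\cdots A_{m+1}W,W')=Z_m(W,W')$.
\end{lemma}

\begin{proof}
Put $M_k=3^kM$. If $W_1$ has level $\fp^{M_k}$, then $A_kW_1$ has level $\fp^{3M_k}$. So it suffices to show that $Z_k(A_kW_1,W')=Z_{k-1}(W_1,W')$ for such $W_1$. Let $C\subset K_k$ be the principal congruence subgroup of level $\fp^{M_k+1}$. On $G_k$, the function $A_kW_1$ is $(q^k-1)q^{kM_k}W_1$ times the indicator function of
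\[
\{g:e_kg\in e_k+\fp^{M_k+1}\fo^k\}=N_kG_{k-1}C .
\]
Now apply \eqref{descent}. Testing it on the part of this set inside $N_kK_k$ gives $\gamma_C^{-1}=(q^k-1)q^{kM_k}$.
\end{proof}

The weights $\lambda,\mu$ of the introduction are concordant, because $\lambda(\theta,k)$ and $\mu(\theta,k)$ are both nonincreasing in $k$. Corollary \ref{nonzero} gives the nonvanishing at $1$. Any two entries of $x$, or of $y$, differ by less than $\ell r$, so Lemma \ref{average} applies with $M=r$.

Since $\lambda_{\ell-1}>\mu_{\ell-1}$, we have $x_{m+1}=-1$, and $\res_mW_x$ is already supported on $t_m\ge0$. Theorem \ref{cauchy} with $h=0$ now gives
\[
Z_m(W_x,W'_y)=\vol(N_m\bs N_mJ_z)\,L(s,\Pi\times\Pi').
\]
The volume is $\vol(J_z)/\vol(N_m\cap J_z)$, for the measures that give $K_m$ and $N_m\cap K_m$ volume one. This is the constant in the theorem.\qed

\subsection{Proof of Theorem \ref{general}}\label{ext}
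(1) Write $\Pi=\Pi^{\rm w}\times\Pi^{\rm t}$, where $\Pi^{\rm t}$ collects the essentially square-integrable factors that are tame. Let $r_0$ be the rank of $\Pi^{\rm t}$, and decompose $\Pi'$ in the same way. Form $x,y,m$ from $\Pi^{\rm t}$ and $\Pi'^{\rm t}$, requiring $\lambda_{\ell-1}>\mu_{\ell-1}$ only if $m<r_0$.

Suppose that $0<r_0<r$. By \cite[Proposition 9.1]{JPSS}, for any $W_0\in\CW(\Pi^{\rm t},\psi)$ and $\Phi\in C_c^\infty(F^{r_0})$ there is a $W\in\CW(\Pi,\psi)$ with $\res_{r_0}W(g)=W_0(g)\Phi(e_{r_0}g)$. So we can choose $W$ with
\[
\res_{r_0}W=W_x^{\ge\min(x_{r_0},0)} .
\]
We call such a $W$ an \emph{extended parahoric newform}. If $r_0=r$ we take $W=W_x$, and if $r_0=0$ any $W$ with $W(1)=1$. Choose $W'$ likewise.

Then $\res_mW=(\res_mW_x)^{\ge0}$, and $\res_mW'=\res_mW'_y$ on $t_m\ge0$. By Lemma \ref{average} and Theorem \ref{cauchy}, for large $M$,
\[
Z(s,A_n\cdots A_{m+1}W,W')=\vol(N_m\bs N_mJ_z)\,L(s,\Pi^{\rm t}\times\Pi'^{\rm t}).
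\]
Finally, $L(s,\Pi\times\Pi')=L(s,\Pi^{\rm t}\times\Pi'^{\rm t})L(s,\Pi^{\rm w}\times\Pi'^{\rm w})$, and the last factor is $1$ if $\Pi$ or $\Pi'$ is tame.

(2) Let $G^0=\ker\abs{\det}\subset G_n$, and let $d$ be the number of unramified characters $\eta$ with $\Pi'\otimes\eta\cong\Pi'$. Multiplication by these $\eta\circ\det$ preserves $\CW(\Pi',\bar\psi)$. So this space is the direct sum of the subspaces $\CW_j$, $j\in\BZ/d$, of functions supported on $v(\det)\equiv j$. By Clifford theory, $\Pi'|_{G^0}$ is semisimple and these multiplications span its endomorphism algebra. Hence the $\CW_j$ are irreducible and pairwise nonisomorphic under $G^0$. The component of $W'$ in $\CW_0$ is nonzero, so the $G^0$-span of $W'$ contains $\CW_0$.

Write $L(s,\Pi\times\Pi')=\sum_iZ(s,W_i,W'_i)$. The left side is a series in $q^{-ds}$, so we may replace each $W'_i$ by its component in $\CW_0$. Then $W'_i=\sum_kc_{ik}\,g_{ik}.W'$ with $g_{ik}\in G^0$. Since $Z$ is $G^0$-invariant, $W=\sum_{i,k}c_{ik}\,g_{ik}^{-1}.W_i$ has the required property.\qed

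\section{Integrals of opposite newforms}\label{opposite}

In this section $r=n+1$, and Whittaker models are taken with respect to $\psi_0$ and $\bar\psi_0$.

\subsection{Proof of Corollary \ref{one}}
For $a\in\fo^\times$, the matrix $\diag(a,1,\dots,1)$ acts on $W^-\otimes W'^-$ by $\omega\omega'(a)$. This gives the first assertion. If $\omega\omega'$ is unramified, we are in the case
\[
\ell=2,\quad\vartheta_0=\omega|_{\fo^\times},\quad\vartheta_1=1,\quad\lambda=(1,n),\quad\mu=(1,n-1),
\]
so that $m=n$ and $x=(2n-3,\dots,3,1,0,-1)$.

Put $g_0=\varpi^{-1}w_n$ and $\delta=\diag(\varpi^n,\dots,\varpi)$, both in $G_n$. The functions $W^-(\delta^{-1}g\delta g_0)$ and $W'^-(\delta^{-1}g\delta g_0)$ are multiples of $W_x$ and $W'_y$. By Theorem \ref{main}, $Z(s,W^-,W'^-)$ is therefore $L(s,\Pi\times\Pi')$ times the contribution of the cell of $g_0$. That cell has volume $1/\#\mathbb P^{n-1}(\BF_q)$. Moreover $\abs{\det g_0}=q^n$, $W'^-(g_0)=\omega'(\varpi)^{-1}$, and
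\[
W^-(g_0)=\omega(\varpi)^{-1}\beta,\qquad\beta=W^\circ\big(\diag(1_{n-1},\left(\begin{smallmatrix}0&1\\\varpi&0\end{smallmatrix}\right))\big).
\]
It remains to show that $\beta=q^{n/2}\alpha/\mathfrak g$.

The newform $W^\circ$ is an eigenvector of $J_{(1,\dots,1,2)}$. Apply $T_1^+$ for the color $0$ and evaluate at $1$. By Lemma \ref{eigen},
\[
q^{n/2}\alpha=\sum_{b\in\BF_q^n}W^\circ\begin{pmatrix}1_n&\\\varpi b&\varpi\end{pmatrix}.
\]
For $\psi_0$, the condition of Lemma \ref{support} reads $t_i-t_{i+1}>-2$. It fails at $i=n$ unless $b=ae_n$ with $a\ne0$. For these terms we use
\[
\begin{pmatrix}1&0\\\varpi a&\varpi\end{pmatrix}=\begin{pmatrix}1&(\varpi a)^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&1\\\varpi&0\end{pmatrix}\begin{pmatrix}a&1\\0&-a^{-1}\end{pmatrix},
\]
which shows that their sum is $\mathfrak g\beta$.\qed

\subsection{Proof of Proposition \ref{two}}
Let $\eta$ be the unramified quadratic character of $F^\times$. Take
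\[
\Pi=\St_2(1)\times\St_2(\eta)\times1\times\dots\times1,\qquad\Pi'=\St_3(1)\times1\times\dots\times1,
\]
with $n-3$ trivial characters in each. Both are tempered and self-dual, of conductor two and with trivial central character.

Put $\widetilde W(g)=W(w_r{}^{\rm t}g^{-1})$. The functional equation \cite[Theorem 2.7]{JPSS} gives
\[
Z(\tfrac12,\widetilde W,\widetilde W')=\varepsilon(\Pi\times\Pi')\,Z(\tfrac12,W,W'),
\]
where $\varepsilon$ denotes the root number. By uniqueness of newforms, $\widetilde{W^\circ}$ is a multiple of the translate by $\diag(\varpi^21_{r-1},1)$ of the newform for $\bar\psi_0$. The functional equation against unramified representations of $G_{r-1}$ shows that the multiple is $\varepsilon(\Pi)^{r-1}$. The same holds for $\Pi'$, with $n$ in place of $r$.

After conjugation by $w_r$ and $w_n$, both translating elements become $\diag(\varpi^{-2},1,\dots,1)$ modulo the center. This common translation does not change $Z(\frac12,\cdot,\cdot)$. Nor does exchanging $\psi_0$ and $\bar\psi_0$, which amounts to a left translation by $\diag(\dots,-1,1,-1)\in G_n$. Hence
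\[
\varepsilon(\Pi)^n\varepsilon(\Pi')^{n-1}Z(\tfrac12,W^-,W'^-)=\varepsilon(\Pi\times\Pi')\,Z(\tfrac12,W^-,W'^-).
\]
For unramified $\chi$ we have $\varepsilon(\St_a(\chi))=(-\chi(\varpi))^{a-1}$. So $\varepsilon(\Pi)=-1$ and $\varepsilon(\Pi')=1$. The Clebsch--Gordan rule gives $\varepsilon(\Pi\times\Pi')=(-1)^{n-3}$. The two signs differ, so the integral vanishes.\qed

\section{Nonvanishing of local relative characters}\label{characters}

Let $F/F_0$ be an unramified quadratic extension in characteristic zero, with odd residue characteristic and $\varpi\in F_0$. Let $q_0$ be the residue cardinality of $F_0$, and take $\psi$ trivial on $F_0$. We first treat the Flicker--Rallis period, which for classical newforms was computed in \cite{AM}. The argument compares the lowest term of a zeta integral with its functional equation, as in \cite{JPSS81,K}.

\begin{lemma}\label{FR}
Let $\Pi$ be a tempered representation \eqref{tame} with unramified $\chi_i$, and let $x$ have the same weight $\lambda$ as $\Pi$. Then every nonzero $\GL_r(F_0)$-invariant linear form on $\Pi$ is nonzero on the line $\Pi^{J_x}$.
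\end{lemma}

\begin{proof}
After conjugation in $\GL_r(F_0)$, we may assume that $x$ lists the integers $c+\ell j$, for $0\le c<\ell$ and $0\le j<\lambda_c$, in decreasing order. Let $\Phi$ be the indicator function of $\{\xi\in F_0^r:\nu_x(\xi)\ge0\}$. Put $X=q_0^{-s}$ and
\[
Y(s,W,\Phi)=\int_{N_r(F_0)\bs\GL_r(F_0)}W(g)\Phi(e_rg)\abs{\det g}_{F_0}^s\od g .
\]
By Lemma \ref{support} and \eqref{det}, $Y(s,W_x,\Phi)$ is a power series in $X$ whose constant term comes from the cell of $1$ alone. That term is nonzero by Corollary \ref{nonzero}.

Let $B=\sum_c\lambda_c^2=\sum_{i,j}\min(a_i,a_j)$. The Asai parameter of $\Pi$ is trivial on inertia, and its monodromy has a kernel of dimension $B$. So its $\varepsilon$-factor, for a character of $F_0$ of conductor $\fp\cap F_0$, is a multiple of $X^{-B}$. By \cite[Theorem 1]{BP}, the quotient $Y(s,W_x,\Phi)/L(s,\Pi,\As)$ is a Laurent polynomial in $X$, and it is a constant multiple of
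\begin{equation}\label{dual}
X^B\,Y(1-s,\widetilde{W_x},\widehat\Phi)\big/L(1-s,\Pi^\vee,\As).
\end{equation}
In this integral put $g'=w_r{}^{\rm t}g^{-1}$. The vector $e_rg$ pairs to $1$ with the first row of $g'$ and to $0$ with the others. So $\widehat\Phi(e_rg)\ne0$ forces $t_1(g')<0$. Lemma \ref{support} and \eqref{det} then give $v(\det g')\le-B$ on the support of the integrand. Thus \eqref{dual} has no positive powers of $X$. It follows that $Y(s,W_x,\Phi)$ is a nonzero constant multiple of $L(s,\Pi,\As)$. In particular $Y(1,W_x,\Phi)\ne0$.

If a nonzero invariant form exists, it is a multiple of $\mathcal P(W)=\int_{N_{r-1}(F_0)\bs\GL_{r-1}(F_0)}W$; see \cite{F,AM}. The integral $Y(1,W_x,\Phi)$ converges absolutely and unfolds to an integral of the numbers $\mathcal P(g.W_x)=\mathcal P(W_x)$. Hence $\mathcal P(W_x)\ne0$.
\end{proof}

We recall the setting of \cite[\S3]{DZ}, as summarized in \cite[\S5]{LZ}. Let $\eta$ now be the quadratic character of $F/F_0$. Let $\Pi=\Pi_n\boxtimes\Pi_{n+1}$ be a tempered representation of $G'=G_n/F_0^\times\times G_{n+1}/F_0^\times$. It is \emph{hermitian} if it has a nonzero linear form transforming under $\GL_n(F_0)\times\GL_{n+1}(F_0)$ by $\eta^{n-1}\boxtimes\eta^n$. Let $e_{K'}$ be the idempotent of a compact open subgroup $K'$. Then the relative character $I_\Pi(e_{K'})$ is a nonzero multiple of
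\[
\sum_WP_1(W)P_2(W^\vee).
\]
Here $W$ and $W^\vee$ run over dual bases of $\Pi^{K'}$ and $(\Pi^\vee)^{K'}$, $P_1$ is the Rankin--Selberg integral at $s=\frac12$, and $P_2$ is a nonzero form on $\Pi^\vee$ of the kind just described.

Let $0\le d\le n$ and $\epsilon\in\{0,1\}$. A vertex parahoric level of type $(d,d+\epsilon)$ is the stabilizer $K'$ of the chains $\Lambda_r\subset\Lambda_r^\vee$, for $r=n,n+1$. Here $\Lambda_n$ and $\Lambda_{n+1}$ are vertex lattices of types $d$ and $d+\epsilon$, and $\Lambda_{n+1}$ is the orthogonal sum of $\Lambda_n$ and a lattice of rank one. We say that $\Pi$ is \emph{new of level} $K'$ if each $\Pi_r$ is a product of unramified characters and $k_r$ unramified twists of $\St_2$, where
\[
k_n=\min(d,n-d),\qquad k_{n+1}=\min(d+\epsilon,n+1-d-\epsilon).
\]

\begin{theorem}\label{rel}
Let $K'$ be a vertex parahoric level of any type, and let $\Pi$ be tempered, hermitian and new of level $K'$. Then $I_\Pi(e_{K'})\ne0$.
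\end{theorem}

\begin{proof}
In an orthogonal basis of the lattices, $K'$ is the image of $J_y\times J_x$, with $\ell=2$ and $x=(y,x_{n+1})$. The weights of $y$ and $x$ are $\{d,n-d\}$ and $\{d+\epsilon,n+1-d-\epsilon\}$. These are the weights of $\Pi_n$ and $\Pi_{n+1}$, so $\Pi^{K'}$ is a line. They differ by one in a single color, so they are concordant.

Adding a constant to $x$ and $y$ does not change the groups, so we may assume that $x_{n+1}=-1$. Conjugation by a monomial matrix in $\GL_n(F_0)$ changes $P_1$ and $P_2$ at most by signs, and brings $x$ and $y$ to the form \eqref{xy}, with $m=n$. By Theorem \ref{cauchy} with $h=0$, $P_1(W)$ is a nonzero multiple of $L(\frac12,\Pi_{n+1}\times\Pi_n)$. This value is finite and nonzero since $\Pi$ is tempered. Finally, $\eta$ extends to an unramified character of $F^\times$. Lemma \ref{FR}, applied to unramified twists of $\Pi_n^\vee$ and $\Pi_{n+1}^\vee$, gives $P_2(W^\vee)\ne0$.
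\end{proof}

\begin{remark}
For $n\ge2$, the types $(1,1)$ and $(n-1,n)$ are those of \cite[Theorem 5.1]{LZ}, where the transfer theorem of \cite{Z} carries the nonvanishing over to unitary groups. For $\Pi_n$ unramified and $\Pi_{n+1}$ of conductor one, see \cite{D}. Theorem \ref{rel} does not cover the case left open in \cite{LZ}, in which $\Pi_n$ has conductor one and $\Pi_{n+1}$ is unramified. The test vector of Theorem \ref{main} is not of vertex parahoric level there.
\end{remark}

\begin{thebibliography}{JPSS83}

\bibitem[AM17]{AM} U. K. Anandavardhanan and N. Matringe, \emph{Test vectors for local periods}, Forum Math. 29 (2017), 1245--1260.

\bibitem[BZ77]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

\bibitem[BP18]{BP} R. Beuzart-Plessis, \emph{Archimedean theory and $\epsilon$-factors for the Asai Rankin--Selberg integrals}, arXiv:1812.00053.

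\bibitem[BKL20]{BKL} A. Booker, M. Krishnamurthy and M. Lee, \emph{Test vectors for Rankin--Selberg $L$-functions}, J. Number Theory 209 (2020), 37--48.

\bibitem[BBBG24]{BBBG} B. Brubaker, V. Buciumas, D. Bump and H. Gustafsson, \emph{Colored vertex models and Iwahori Whittaker functions}, Selecta Math. 30 (2024), no. 78.

\bibitem[CS80]{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II}, Compositio Math. 41 (1980), 207--231.

\bibitem[CPS17]{CPS} J. Cogdell and I. Piatetski-Shapiro, \emph{Derivatives and $L$-functions for $\GL_n$}, in: Representation Theory, Number Theory, and Invariant Theory, Progr. Math. 323, 2017.

\bibitem[D25]{D} G. Dang, \emph{Local newforms and spherical characters for unitary groups}, J. Lond. Math. Soc. 111 (2025), e70203.

\bibitem[DZ]{DZ} D. Disegni and W. Zhang, \emph{Gan--Gross--Prasad cycles and derivatives of $p$-adic $L$-functions}, arXiv:2410.08401.

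\bibitem[F91]{F} Y. Flicker, \emph{On distinguished representations}, J. Reine Angew. Math. 418 (1991), 139--172.

\bibitem[G26]{G} A. Groutides, \emph{Local newforms, Pa\v{s}k\={u}nas--Stevens Whittaker functions, and explicit test vectors for $\GL(n)\times\GL(n)$}, arXiv:2610.08633.

\bibitem[J12]{J} H. Jacquet, \emph{A correction to ``Conducteur des repr\'esentations du groupe lin\'eaire''}, Pacific J. Math. 260 (2012), 515--525.

\bibitem[JPSS81]{JPSS81} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981), 199--214.

\bibitem[JPSS83]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983), 367--464.

\bibitem[Jo21]{Jo} Y. Jo, \emph{The local period integrals and essential vectors}, arXiv:2106.08234.

\bibitem[K26]{K} M. Karameris, \emph{Parahoric spherical Whittaker functions}, arXiv:2610.40021.

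\bibitem[KM15]{KM} R. Kurinczuk and N. Matringe, \emph{Test vectors for local cuspidal Rankin--Selberg integrals of $\GL(n)$, and reduction modulo $\ell$}, arXiv:1501.07587.

\bibitem[LZ26]{LZ} D. Liu and L. Zhang, \emph{Rankin--Selberg integrals of opposite conductor-one newforms}, arXiv:2609.11045.

\bibitem[M13]{M} N. Matringe, \emph{Essential Whittaker functions for $GL(n)$}, Doc. Math. 18 (2013), 1191--1214.

\bibitem[S81]{S} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981), 297--355.

\bibitem[Ze80]{Ze} A. V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 165--210.

\bibitem[Z25]{Z} Z. Zhang, \emph{Maximal parahoric arithmetic transfers, resolutions and modularity}, Duke Math. J. 174 (2025), 1--129.

\end{thebibliography}
\end{document}
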